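# One extra generator can slow down mixing on a Cayley graph of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct finite groups $G$ with generating sets of bounded size for which adding one generator, a product of two existing ones, multiplies the total variation mixing time by at least $c\log\log|G|/\log\log\log|G|$. The same happens when the weight of one generator is raised from $1$ to $1+o(1)$. The previous examples, due to Hermon and Kozma, have unbounded degree and give the factor $c\log\log\log|G|$. Our result answers two of their questions and a problem of Hermon and Peres. On symmetric groups, with unbounded degree, we obtain the factor $c\log\log|G|$.

## 1. Introduction

Let $S=S^{-1}$ generate a finite group $G$. The lazy random walk stays put with probability $1/2$, and otherwise multiplies on the right by a uniform element of $S$. Let $t_{\rm mix}(G,S)$ be the first time its law is within $1/4$ of uniform in total variation. For an involution $a\in S$, let $t^{a,\delta}_{\rm mix}(G,S)$ be the mixing time when $a$ has weight $1+\delta$ and the other generators have weight $1$.

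### Previous results

Ding and Peres [DP] showed that a bounded change of edge weights can change the order of the mixing time of a bounded degree graph. They asked whether this can happen for transitive graphs. Hermon and Peres [HP] obtained the optimal factor $\log|V|$ for non-transitive graphs, and posed the problem for transitive graphs of constant degree. Lyons and White [LW] showed that the distance to uniformity is monotone in the rates of the generators for abelian groups and Coxeter systems, but not for all Cayley graphs.

To my knowledge, the best result for transitive graphs is that of Hermon and Kozma [HK, Theorem 1]. They construct sets of transpositions $S\subset S'\subset S^3$ in the symmetric group $\mathfrak S_n$, with $|S|\asymp n^2$, such that
$$t_{\rm mix}(\mathfrak S_n,S')\ge c\,\log\log\log|\mathfrak S_n|\cdot t_{\rm mix}(\mathfrak S_n,S).$$
With weights $1+o(1)$ they obtain diverging factors of smaller order, on these groups and on non-transitive graphs of bounded degree [HK, Theorems 2 and 3]. In [HK, §1.6] they ask:

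1. Can the generating sets have bounded size, in any family of groups?
2. (After Benjamini.) Does $S\subset S'$ imply $t_{\rm mix}(G,S')\le C\frac{|S'|}{|S|}t_{\rm mix}(G,S)$ for Cayley graphs of bounded degree?
3. If $S\subset S'\subset S^i$ with $i$ fixed and $|S'|\le C|S|$, can the ratio of the mixing times have order $\log|G|$?

### New results

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. For every integer $R\ge C$ and every $\delta\in(0,1]$, there are a finite group $G$, a symmetric generating set $S$ with $|S|\le C$, and commuting involutions $a,z\in S$ such that*

- *(i) $cR\log(R/\delta)\le\log\log|G|\le CR\log(R/\delta)$;*
- *(ii) $t_{\rm mix}(G,S\cup\{az\})\ge cR\,t_{\rm mix}(G,S)$;*
- *(iii) $t^{a,\delta}_{\rm mix}(G,S)\ge cR\,t_{\rm mix}(G,S)$.*

Take $\delta=R^{-2}$ and let $R\to\infty$. Then eventually $\delta\le1/\log\log|G|$, and both ratios are at least a constant times
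$$\frac{\log\log|G|}{\log\log\log|G|}.$$
The two word metrics in (ii) differ by a factor of at most $2$. Since the degree is bounded, the two Dirichlet forms are also comparable.

So the answer to question 1 is yes, the answer to question 2 is no, and transitive graphs of constant degree need not be robust in the sense of [DP, HP]. On a Cayley graph the starting point is irrelevant, so (iii) also strengthens [HK, Theorem 3].

Without the degree bound, a short argument gives a slightly larger factor on the groups used in [HK].

**Theorem 2.** *For all large $n$ there are symmetric generating sets $S\subset S'\subset S^2$ of $\mathfrak S_n$, containing the identity, such that $|S'|\le2|S|$ and*
$$t_{\rm mix}(\mathfrak S_n,S')\ge c\,\log\log|\mathfrak S_n|\cdot t_{\rm mix}(\mathfrak S_n,S).$$

Theorem 2 improves the known factor in question 3 exponentially, but I do not settle that question. Its generators are not all transpositions, and no two-sided comparison of Dirichlet forms is claimed for it.

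### Outline of the proof of Theorem 1

The group is a lamplighter group, viewed as a circular belt of $2m$ lamps that moves diffusively past two stations. Each lamp carries matrices. The *reset* station randomizes these matrices, except for their action on a subspace $A$. The *test* station applies random sign changes, in two families.

If the two families have equal rates, one passage around the belt moves $A$ completely off itself, and the next reset mixes the lamp. The failure probability is so small that all lamps mix in time $O(m^2)$. If the rates differ slightly, a nonzero vector of $A$ can survive a test. A tensor power allows a vector to survive $R$ tests, and this is likely to happen in at least one lamp.

Placing lamp generators far apart on a one-dimensional base is an idea from Brieussel and Zheng [BZ]. The rapidly randomized complement of $A$ is an analogue of the complete graph in [HK], and the comb in §4 plays a role similar to their clock graph.

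## 2. Conventions and standard facts

Groups act on the right. Distances between laws are in total variation, and $\pi_M$ is the uniform measure on $M$. The letters $c,C$ denote positive absolute constants that may change from line to line. In §§3–5 walks run in continuous time, and each generator has rate $1$ unless stated otherwise.

**(F1)** [LP, Chapters 13 and 20.] A chain on $\Omega$ with symmetric rates and spectral gap $\gamma$ satisfies $|p_t(x,y)-1/|\Omega||\le e^{-\gamma t}$. It is within $\sqrt{|\Omega|}\,e^{-\gamma t}$ of uniform at time $t$. On a Cayley graph of diameter $\Delta$ we have $\gamma\ge1/(2\Delta^2)$.

**(F2)** [LP, Theorem 20.3.] Let $d(t)$ be the distance to uniform of a continuous-time walk with total jump rate $r$, and let $d_{\rm lazy}$ be that of the corresponding lazy walk. Then
$$d(k/r)\le d_{\rm lazy}(k)+o(1),\qquad d_{\rm lazy}(4k)\le d(k/r)+o(1)$$
as $k\to\infty$, uniformly over all walks.

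**(F3)** (Kassabov [K].) The symmetric groups have symmetric generating sets of uniformly bounded size whose spectral gaps are bounded below by a positive absolute constant.

**(F4)** Let $M$ be a subgroup of $G$, and let $\mathcal D=Mg_0M$ be a double coset. If $u,g,u'$ are independent and $u,u'$ are uniform in $M$, then $ugu'$ is within $\mathbb P(g\notin\mathcal D)+\pi_G(G\setminus\mathcal D)$ of uniform. Indeed, given any value of $g$ in $\mathcal D$, the product is uniform on $\mathcal D$.

**Wreath products.** Let $P$ be a permutation group on a set $\Omega$ of sites. Place one object at each site, carrying a label in a group $M$. The element $((g_v)_{v\in\Omega},\sigma)$ of $M\wr P$ moves the object at $v$ to $v\sigma$ and multiplies its label on the right by $g_v$. If all labels start at $1$, the group element is determined by the final positions and labels of the objects.

**Parameters.** Given $R$ and $\delta$, set
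$$b=\lceil R^4/\delta\rceil,\quad w=b^4,\quad N=(2w)^R,\quad \ell=N^{30},\quad n=w(2\ell+1),\quad m=n\ell .$$
Fix a prime $q$ with $2w<q<4w$. We take $R$ large, and asymptotic statements refer to $R\to\infty$, uniformly in $\delta$. We have
$$\log m\asymp R\log b=o(b),\qquad b^j=o(N)\quad\text{for each fixed }j. \tag{1}$$
In particular $e^{-b}$ and $q^{-N/2}$ are eventually smaller than any fixed negative power of $m$.

## 3. A linear group

Let $J=\mathbb Z_w\times\{+,-\}$ and $E=\mathbb F_q^J$. Choose distinct points $(x_j)_{j\in J}$ in $\mathbb F_q$, and let
$$W=\{(P(x_j))_{j\in J}: P\in\mathbb F_q[x],\ \deg P<w-b^3\}.$$
This is a Reed–Solomon code. The group $H=\{\pm1\}^J$ acts on $E$ by changing signs of coordinates. For $h\in H$ put $\Sigma(h)=\sum_jh_j\in\mathbb Z$, and call $h$ *biased* if $|\Sigma(h)|>2b^3$.

**Lemma 3.** *If $h$ is biased, some nonzero $v\in W$ satisfies $vh=\pm v$. If $h$ is not biased, then $Wh\cap W=0$.*

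*Proof.* The smaller of the sets $\{j:h_j=1\}$ and $\{j:h_j=-1\}$ has size $w-|\Sigma(h)|/2$. If $h$ is biased, this is less than $w-b^3$. Then some nonzero $v\in W$ vanishes on that set, and $vh=\pm v$.

Otherwise both sets have size at least $w-b^3$. Suppose $vh=v'$ with $v,v'\in W$. Then $v-v'$ vanishes on the first set and $v+v'$ vanishes on the second. By the degree bound both vectors are zero. Since $q$ is odd, $v=0$. ∎

Define
$$V=E^{\otimes R},\qquad A=W^{\otimes R},\qquad B=E\otimes W^{\otimes(R-1)},\qquad \Gamma=GL(V).$$
Then $\dim V=N$, $A\subset B$ and $\dim B\le2w^R\le N/4$. Embed $H$ in $\Gamma$ by its action on the first tensor factor. Thus $Bh=B$ for all $h\in H$.

Let $\rho\in\Gamma$ be the cyclic shift
$$v_1\otimes v_2\otimes\dots\otimes v_R\mapsto v_2\otimes\dots\otimes v_R\otimes v_1,$$
and let $K\le\Gamma$ be the pointwise stabilizer of $A$. Since $A\rho=A$, the element $\rho$ normalizes $K$. So $\Gamma_0=K\langle\rho\rangle$ is a group preserving $A$, and $[\Gamma_0:K]\le R$. Put
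$$\mathcal D=\{g\in\Gamma:Ag\cap A=0\},\qquad \mathcal B=\{g\in\Gamma:Bg\cap B\ne0\}.$$

**Lemma 4.** *The set $\mathcal D$ is a single double coset of $\Gamma_0$, and it contains every $h\in H$ that is not biased. Moreover,*
$$\pi_\Gamma(\Gamma\setminus\mathcal D)\le\pi_\Gamma(\mathcal B)\le q^{-N/2}.$$

*Proof.* Clearly $\Gamma_0\mathcal D\Gamma_0=\mathcal D$. By extending bases, $K$ acts transitively on the injective linear maps $A\to V$ whose image meets $A$ trivially. So for $g,g'\in\mathcal D$ there is $k\in K$ such that $gk$ and $g'$ agree on $A$. This gives $g'\in Kgk$.

For $h\in H$ we have $Ah\cap A=(Wh\cap W)\otimes W^{\otimes(R-1)}$, so Lemma 3 gives the second claim.

Finally, $\Gamma\setminus\mathcal D\subset\mathcal B$. A uniform $g$ sends a given nonzero vector into $B$ with probability at most $q^{\dim B-N}$. A union bound over the nonzero vectors of $B$ gives $\pi_\Gamma(\mathcal B)\le q^{2\dim B-N}\le q^{-N/2}$. ∎

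**Lemma 5.** *Let $0\le d\le R$ and $g=h_0\gamma_1h_1\cdots\gamma_dh_d$, with $h_i\in H$ and $\gamma_i\in\Gamma_0$. Suppose that $\gamma_i\in K\rho$ and $h_i$ is biased for every $1\le i<d$. Then $g\in\mathcal B$.*

*Proof.* If $d=0$, then $Bg=B$. Let $d\ge1$. By Lemma 3 there are nonzero $v_1,\dots,v_R\in W$ with $v_ih_i=\pm v_i$ for $1\le i<d$. Put $v=v_1\otimes\dots\otimes v_R\in A$.

The nonzero vector $v\gamma_1^{-1}h_0^{-1}$ lies in $B$, and $h_0\gamma_1$ sends it to $v$. By induction, for $1\le i<d$ its image under $h_0\gamma_1\cdots\gamma_ih_i$ is $\pm v\rho^{i-1}$. Indeed, elements of $K\rho$ act on $A$ as $\rho$, and the first tensor factor of $v\rho^{i-1}$ is $v_i$. So the image lies in $A$ after $\gamma_d$ is applied, and in $B$ after $h_d$ is applied. ∎

## 4. The lamp group

Let $Z=\mathbb Z_w\times\{-\ell,\dots,\ell\}$, so that $|Z|=n$. We view $Z$ as a comb. Its spine is the cycle $\mathbb Z_w\times\{0\}$. For $j=(i,\pm)\in J$, leg $j$ is the path $\{(i,\pm y):1\le y\le\ell\}$, attached to $(i,0)$. Its tip is $u_j=(i,\pm\ell)$. Put $o=(0,0)$, and
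$$\Lambda=\Gamma\wr{\rm Sym}(Z),\qquad\Lambda_0=\Gamma_0\wr{\rm Sym}(Z).$$
We call the objects on $Z$ *particles*.

Define $\eta\in H$ by $\eta_{(i,\pm)}=\pm1$. Let $\hat\eta\in\Lambda$ be the involution that multiplies every label by $\eta$ and moves no particle.

### 4.1. The test walk

Let $T\subset\Lambda$ be the symmetric set consisting of the following seven elements.

- The rotation of the spine by one step, fixing all other sites, and its inverse.
- For each sign, the involution $a_\pm$ that exchanges $(i,\pm(y-1))$ with $(i,\pm y)$ for all $i$ and all odd $y\in[1,\ell]$.
- For each sign, the involution defined in the same way with even $y$.
- The involution that, for all $j\in J$ at once, multiplies the label at $u_j$ by the element of $H$ that flips coordinate $j$.

The first six elements change no label, and the last moves no particle. All seven commute with $\hat\eta$, because $H$ is abelian. For $\varepsilon\in[0,1]$, the *$\varepsilon$-test walk* uses $a_+$ at rate $1+\varepsilon$ and the other elements of $T$ at rate $1$.

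Under this walk a single particle performs a random walk on the comb. It crosses each edge $e$ at rate $c_e$, where $c_e=1+\varepsilon$ on the edges used by $a_+$ and $c_e=1$ otherwise. While it is at $u_j$, coordinate $j$ of its label flips at rate $1$. Let $h(s)\in H$ be the label at time $s$ of a particle that starts at a uniform site with label $1$.

**Lemma 6.**

*(a) If $\varepsilon=0$, then $\mathbb P(h(s)\eta\text{ is biased})\le2e^{-b^2/2}$ for every $s\ge0$.*

*(b) If $\delta\le\varepsilon\le1$ and $m/R^2\le s\le m\log R$, then each of $h(s)$ and $h(s)\eta$ is biased with probability at least $1/b$.*

*Proof.* (a) Write $\Sigma(h(s)\eta)=2\sum_{i\in\mathbb Z_w}\zeta_i$, where
$$\zeta_i=\tfrac12\big(h_{(i,+)}(s)-h_{(i,-)}(s)\big)\in\{0,\pm1\}.$$
Exchange the two legs at $i$, together with the two corresponding coordinates of the label. When $\varepsilon=0$ this preserves the initial law and the transition rates of the labelled particle. It changes the sign of $\zeta_i$ and fixes the other $\zeta_{i'}$.

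We may therefore multiply the $\zeta_i$ by independent fair signs without changing their joint law. Hoeffding's inequality for these signs gives
$$\mathbb P\Big(\Big|\sum_i\zeta_i\Big|>b^3\Big)\le2e^{-b^6/(2w)}=2e^{-b^2/2}.$$

(b) By rotational symmetry, $\alpha_\pm=\mathbb E\,h_{(i,\pm)}(s)$ does not depend on $i$. Put
$$r_-=\ell+\frac12,\qquad r_+=\frac\ell2+\frac{\ell}{2(1+\varepsilon)}+\frac12 .$$
Since $\ell$ is even, $r_\pm$ is $1/2$ plus the resistance $\sum_e1/c_e$ from the spine to a tip of that sign. We claim that, uniformly in $s\ge0$,
$$\alpha_\pm\ge0,\qquad \alpha_\pm=\exp\big(-s/(nr_\pm)\big)+O(b^{-2}).\tag{2}$$
This is an exponential approximation in the spirit of Aldous and Brown [AB]. We prove it directly.

Fix $j=(i,\pm)$, and write $\alpha=\alpha_\pm$, $r=r_\pm$ and $v_0=(i,0)$. Given that the particle has spent time $L$ at $u_j$, the conditional mean of $h_j(s)$ is $e^{-2L}$. Hence $\alpha\ge0$, and the Feynman–Kac formula gives
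$$\alpha=\frac1n\langle\mathbf 1,e^{-sQ}\mathbf 1\rangle,\qquad\text{where}\quad
\langle\phi,Q\phi\rangle=\sum_ec_e(\nabla_e\phi)^2+2\phi(u_j)^2.$$
Here $Q$ is symmetric, and inner products use counting measure on $Z$.

*Upper bound on $\alpha$.* Cauchy–Schwarz along leg $j$ gives $\phi(v_0)^2\le r\langle\phi,Q\phi\rangle$. Let $\bar v$ be the spine site nearest to $v$. Cauchy–Schwarz along each leg, and along the spine, gives
$$\sum_v(\phi(v)-\phi(\bar v))^2\le\ell^2\langle\phi,Q\phi\rangle,\qquad
\sum_v(\phi(\bar v)-\phi(v_0))^2\le nw\langle\phi,Q\phi\rangle .$$
Since $nw\le\ell^2$ and $nr\ge w\ell^2$, the triangle inequality yields
$$\|\phi\|\le(\sqrt{nr}+2\ell)\langle\phi,Q\phi\rangle^{1/2}\le\sqrt{nr}\,(1+2b^{-2})\langle\phi,Q\phi\rangle^{1/2}.$$
This bounds the least eigenvalue of $Q$ from below, and so
$$\alpha\le\exp\Big(-\frac{s}{nr(1+2b^{-2})^2}\Big).$$

*Lower bound on $\alpha$.* Let $\psi=1$ outside leg $j$. On leg $j$, let $r\psi(v)$ be $1/2$ plus the resistance from $v$ to $u_j$. Then
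$$0\le\psi\le1,\qquad \langle\psi,Q\psi\rangle=1/r,\qquad \|\psi\|^2\ge n-\ell\ge n(1-1/w).$$
The matrix $e^{-sQ}$ has nonnegative entries. Using this, and then Jensen's inequality for the spectral measure of $\psi$, we get
$$\alpha\ge\frac1n\langle\psi,e^{-sQ}\psi\rangle\ge\Big(1-\frac1w\Big)\exp\Big(-\frac{s}{nr(1-1/w)}\Big).$$
The two bounds imply (2), because $\sup_{x\ge0}|e^{-(1+y)x}-e^{-x}|=O(|y|)$ for $|y|\le1/2$.

Now let $x=s/(nr_-)$, which lies in $[1/(2R^2),\log R]$. Since $r_--r_+\ge\ell\delta/4$, we have $r_-/r_+\ge1+\delta/5$. By (2) and $\delta\ge R^4/b$,
$$\alpha_--\alpha_+\ge e^{-x}(1-e^{-x\delta/5})-O(b^{-2})\ge\frac{\delta}{20R^3}-O(b^{-2})\ge\frac4b .$$
The means of $\Sigma(h(s))$ and $\Sigma(h(s)\eta)$ are $w(\alpha_++\alpha_-)$ and $w(\alpha_+-\alpha_-)$. Both therefore have absolute value at least $4b^3$. If $\Sigma$ is either variable, then $|\Sigma|\le2b^4$, so
$$4b^3\le\mathbb E|\Sigma|\le2b^3+2b^4\,\mathbb P(|\Sigma|>2b^3).$$
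This proves (b). ∎

**Lemma 7.** *Let $\xi$ be the $0$-test walk at any fixed time. Let $u,u'$ be uniform in $\Lambda_0$, with $u,\xi,u'$ independent. Then $u\,\xi\hat\eta\,u'$ is within $m^{-3}$ of uniform on $\Lambda$.*

*Proof.* Let $\hat{\mathcal D}$ be the set of elements of $\Lambda$ all of whose labels lie in $\mathcal D$. By Lemma 4, and since ${\rm Sym}(Z)\le\Lambda_0$, this is a single double coset of $\Lambda_0$. Its complement has measure at most $nq^{-N/2}$.

By Lemmas 4 and 6(a), the expected number of labels of $\xi\hat\eta$ outside $\mathcal D$ is at most $2ne^{-b^2/2}$. Now apply (F4) and (1). ∎

### 4.2. The reset walk

**Lemma 8.** *The group $\Lambda_0$ has a symmetric generating set $S_0\not\ni1$ of bounded size whose walk is within $m^{-3}$ of uniform on $\Lambda_0$ at all times $s\ge m^{3/4}$.*

We call this walk the *reset walk*.

*Proof.* We first find a symmetric generating set $F$ of $\Gamma_0$ with $|F|\le12$ and diameter $O(N^5)$. Write $V=A\oplus A'$. Then $\dim A'\ge\dim A$ and $K={\rm Hom}(A',A)\rtimes GL(A')$.

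In $GL(A')$ take the following four matrices:

- the cyclic permutation of a basis;
- the transposition of the first two basis vectors;
- the transvection $I+E_{12}$;
- ${\rm diag}(\omega,1,\dots,1)$, where $\omega$ generates $\mathbb F_q^\times$.

Each permutation matrix has word length $O(N^3)$. Hence each elementary matrix has length $O(N^3+q)=O(N^3)$. Gaussian elimination gives length $O(N^5)$ for every element of $GL(A')$.

Add one surjective element of ${\rm Hom}(A',A)$. Its conjugates under $GL(A')$ are all the surjections. Every linear map $A'\to A$ is a sum of two surjections: put it in diagonal form with entries $0$ and $1$, and use $0=1+(-1)$ and $1=2+(-1)$. Adding $\rho$ and all inverses gives $F$.

Since $\log|\Gamma_0|\le N^2\log q$, (F1) shows that the $F$-walk is within $m^{-5}$ of uniform on $\Gamma_0$ from time $N^{13}$ on.

Let $S_0$ consist of Kassabov's generators of ${\rm Sym}(Z)$, which change no label, and the elements of $F$ acting on the label at the site $o$. Distance to uniform is nonincreasing, so it suffices to consider the time $\ell^{3/2}\le m^{3/4}$. Note that $n\log n=o(N\ell)$. By (F1) and (F3), the permutation at this time is within $m^{-4}$ of uniform.

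The position of one particle is a Markov chain with symmetric rates. Its spectral gap is at least $c$, since its eigenfunctions lift to ${\rm Sym}(Z)$. By (F1), from any starting site it has probability at least $c/n$ of spending the last unit of a time interval of length $C\log n$ at $o$. So its total time at $o$ dominates a binomial variable with mean at least
$$\frac{c\,\ell^{3/2}}{n\log n}\ge\frac{\ell^{1/2}}{N}=N^{14}.$$
By Chernoff's bound, with probability at least $1-ne^{-N^{14}/8}$ every particle spends time at least $N^{13}$ at $o$.

Given the trajectory of the permutation, the labels are independent $F$-walks, each run for the time its particle has spent at $o$. The distance to uniform is therefore at most $m^{-4}+ne^{-N^{14}/8}+nm^{-5}\le m^{-3}$. ∎

## 5. Proof of Theorem 1

### 5.1. The group and its generators

Let $\mathbb Z_{2m}$ act on itself by rotation, and put
$$G_0=\Lambda\wr\mathbb Z_{2m},\qquad G=G_0\times\langle z\rangle,$$
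where $z$ has order $2$. We call the objects on $\mathbb Z_{2m}$ *lamps*, and their labels in $\Lambda$ their *values*.

Let $\tau\in G_0$ move every lamp one step forward, and multiply the value of the lamp moving from $0$ to $1$ by $\hat\eta$. For $\lambda\in\Lambda$, let $\lambda^{[y]}$ multiply the value of the lamp at site $y$ by $\lambda$ and do nothing else. Define
$$S=\{\tau,\tau^{-1},z\}\cup\{\lambda^{[0]}:\lambda\in S_0\}\cup\{\lambda^{[m]}:\lambda\in T\},\qquad a=a_+^{[m]}.$$
The set $S$ is symmetric and has bounded size, and $a,z$ are commuting involutions. Proposition 9 below shows in particular that $S$ generates $G$.

Since $|G|=4m\,(|\Gamma|^nn!)^{2m}$, we have $m\le\log|G|\le m^3$. Together with (1), this proves (i).

The *$\varepsilon$-walk* on $G$ uses $a$ at rate $1+\varepsilon$ and the other elements of $S$ at rate $1$.

### 5.2. The history of a lamp

Let $X_t\in\mathbb Z$ be the number of uses of $\tau$ minus the number of uses of $\tau^{-1}$ up to time $t$. This is a simple random walk with rate $1$ in each direction. The lamp starting at $x\in\{0,\dots,2m-1\}$ is at $Y_t=x+X_t$ modulo $2m$.

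Call the multiples of $m$ in $\mathbb Z$ *stations*. Even multiples are reset stations, and odd multiples are test stations. Let $\sigma_1$ be the first time $Y$ is at a station, and set
$$\sigma_{i+1}=\inf\{t>\sigma_i:|Y_t-Y_{\sigma_i}|=m\}.$$
The interval $[\sigma_i,\sigma_{i+1})$ is the lamp's $i$-th *visit*. Reset visits and test visits alternate. Let $L_i$ be the time spent exactly at the station $Y_{\sigma_i}$ during the $i$-th visit.

The walk leaves a station at rate $2$. It then reaches distance $m$ before returning with probability $1/m$. So the strong Markov property, reflection symmetry and the standard gambler's ruin moments give the following.

- The $L_i$ are independent exponential variables of mean $m/2$, independent of the sequence of stations $(Y_{\sigma_i})_{i\ge1}$.
- The durations $\sigma_{i+1}-\sigma_i$ are i.i.d., with mean $m^2/2$ and variance $O(m^4)$.

Now condition on the whole path $X$. Each generator other than $\tau^{\pm1}$ and $z$ acts on one lamp at a time, and a Poisson process has independent restrictions to disjoint sets of times. Hence the values of the lamps are conditionally independent.

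A lamp is multiplied by $\hat\eta$ whenever $Y$ crosses a *marked* edge $\{2jm,2jm+1\}$ in either direction. These factors cancel along any excursion that returns to a station without meeting another one. So if $p$ visits have begun by time $t$, the value of the lamp at that time is
$$\hat\eta^{\kappa_0}\,\xi_1\,\hat\eta^{\kappa_1}\,\xi_2\cdots\xi_p\,\hat\eta^{\kappa_p}.\tag{3}$$
Given $X$, the $\xi_i$ are independent. Each is a reset walk or an $\varepsilon$-test walk, according to the station, and for $i<p$ it is run for time $L_i$. The exponents $\kappa_i\in\{0,1\}$ are determined by $X$. For $1\le i<p$, the exponent $\kappa_i$ is the number of marked edges between $Y_{\sigma_i}$ and $Y_{\sigma_{i+1}}$.

### 5.3. The unperturbed walk

**Proposition 9.** *There is an absolute constant $C_0$ such that the $0$-walk at time $C_0m^2$ is within $1/8$ of uniform on $G$.*

*Proof.* Choose $C_0$ so that, at time $t=C_0m^2$, the following hold:

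- $\mathbb P(|X_t|\ge21m)\ge0.99$;
- $X_t\bmod 2m$ is within $0.01$ of uniform;
- the $\langle z\rangle$-coordinate, which is independent of everything else, is within $0.01$ of uniform.

This is possible by the central limit theorem and the $O(m^2)$ mixing time of the cycle.

A *crossing* of a lamp is a triple of consecutive visits of types reset, test, reset whose two reset stations are different. Call it *good* if both reset visits have $L_i\ge m^{3/4}$. Given the sequence of stations, a crossing fails to be good with probability at most $4m^{-1/4}$.

Crossings number $1,3,5,7,9$ use disjoint visits. So the probability that some lamp has no good crossing among its first nine is at most
$$2m\,(4m^{-1/4})^5=o(1).$$

The first reset station reached by a lamp is at distance less than $2m$ from its start, and each crossing changes the reset station by $2m$. Hence the lamp's displacement stays below $21m$ until the last visit of its ninth crossing has ended. It follows that, with probability at least $0.99-o(1)$, every lamp has completed a good crossing by time $t$.

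Fix a path $X$ with this property. Exactly one marked edge lies between two neighbouring reset stations, and $\hat\eta$ commutes with the test walk. So for each lamp, (3) contains a factor
$$\xi_{i-1}\,\xi_i\hat\eta\,\xi_{i+1},$$
where $\xi_i$ is a $0$-test walk and $\xi_{i\pm1}$ are reset walks run for time at least $m^{3/4}$. By Lemmas 7 and 8, this factor is within $3m^{-3}$ of uniform on $\Lambda$. It is independent of the other factors, so the same bound holds for the value of the lamp.

By conditional independence, the vector of all values is within $6m^{-2}$ of uniform on $\Lambda^{2m}$. Averaging over $X$, the distance to $\pi_G$ is at most $0.03+o(1)$. ∎

### 5.4. The perturbed walk

**Proposition 10.** *If $\delta\le\varepsilon\le1$, the $G_0$-coordinate of the $\varepsilon$-walk at time $t=Rm^2/4$ is at distance $1-o(1)$ from uniform.*

*Proof.* Call a lamp *exceptional* if its value $((g_v)_{v\in Z},\sigma)$ has $g_o\in\mathcal B$. By Lemma 4, under $\pi_{G_0}$ an exceptional lamp exists with probability at most $2mq^{-N/2}=o(1)$. We show that at time $t$ one exists with probability $1-o(1)$.

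Call a lamp *regular* if $\sigma_{R+1}>t$ and $L_1,\dots,L_R\in[m/R^2,m\log R]$. This depends only on $X$. Chebyshev's inequality gives $\mathbb P(\sigma_{R+1}\le t)=O(1/R)$. Each $L_i$ falls outside the stated interval with probability at most $3/R^2$. So a given lamp is irregular with probability $O(1/R)$. By Markov's inequality, with probability $1-O(1/R)$ at least $m$ lamps are regular.

Fix such a path $X$ and a regular lamp. Let $d\le R$ be the number of reset visits it has begun by time $t$. All but possibly the last of them are complete and have $L_i\ge m/R^2\ge m^{3/4}$. By Lemma 8, we may replace these earlier reset factors in (3) by independent uniform elements of $\Lambda_0$, at a cost of at most $Rm^{-3}$ in total variation.

Follow the particle starting at $o$ through the product (3). Its final label has the form
$$g_o=h_0\gamma_1h_1\cdots\gamma_dh_d .$$
Here $\gamma_i\in\Gamma_0$ comes from the $i$-th reset visit, and the $h_i\in H$ collect the contributions of the test visits and the powers of $\hat\eta$.

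Let $1\le i<d$, and condition on all factors before the $i$-th reset. That reset gives a uniform $\gamma_i\in\Gamma_0$ and sends the particle to an independent uniform site. The following test visit is complete, so its test walk runs for some time $s\in[m/R^2,m\log R]$. Thus $h_i$ is independent of $\gamma_i$ and has the law of $h(s)$ or of $h(s)\eta$, the choice being determined by $X$. By Lemma 6(b), the conditional probability that $\gamma_i\in K\rho$ and $h_i$ is biased is at least $1/(Rb)$.

By Lemma 5 and $Rb\le2w$, the lamp is therefore exceptional with probability at least
$$(Rb)^{-R}-Rm^{-3}\ge\frac1N-Rm^{-3}\ge\frac1{2N}.$$
The lamps are independent given $X$. Since $m\ge N^{60}$, the conditional probability that none is exceptional is at most $e^{-m/(2N)}=o(1)$. ∎

### 5.5. Conclusion

All total jump rates lie between $1$ and an absolute constant. By (F2), Proposition 9 gives $t_{\rm mix}(G,S)\le Cm^2$. Likewise, Proposition 10 with $\varepsilon=\delta$ gives $t^{a,\delta}_{\rm mix}(G,S)\ge cRm^2$. This proves (iii).

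The element $az$ is an involution that does not belong to $S$. The projection to $G_0$ of the walk generated by $S\cup\{az\}$ uses $a$ at rate $2$, so it is the $G_0$-coordinate of the $1$-walk. Projection does not increase total variation distance. Proposition 10 with $\varepsilon=1$ and (F2) therefore give $t_{\rm mix}(G,S\cup\{az\})\ge cRm^2$. This proves (ii) and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

This section uses discrete time and its own notation. Let $R=\lfloor\frac13\log_2n\rfloor$, so that $R\asymp\log\log|\mathfrak S_n|$. Identify a subset $X\subset[n]$ with $\mathbb F_2^R$, and fix $Y\subset[n]\setminus X$ of size $2^{R-1}$. Consider the commuting subgroups
$$K={\rm Sym}([n]\setminus X),\qquad M=GL_R(\mathbb F_2)\le{\rm Sym}(X).$$
The set $\mathcal D=\{g:Xg\cap X=\emptyset\}$ is a single double coset of $K$. Its complement has uniform measure at most $4^R/n=o(1)$.

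For $e\in\mathbb F_2$, let $X_e=\{x\in X:x_1=e\}$. Let $\beta_e$ be an involution that exchanges $X_{1-e}$ with $Y$ and fixes everything else. The set $K\beta_eK$ is symmetric and has at least $|K|$ elements. Each of them fixes $X_e$ pointwise and moves $X_{1-e}$ out of $X$.

Since $|M|\le2^{R^2}$ is much smaller than $|K|=(n-2^R)!$, we can choose symmetric sets $P_e\subset K\beta_eK$ and $K'\subset K$ with
$$\frac{|K|}{R^2}\le|P_e|\le\frac{2|K|}{R^2},\qquad \frac{|K|}{2|M|}\le|K'|\le\frac{|K|}{|M|}.$$
Put
$$S=K\cup M\cup P_0\cup P_1,\qquad S'=S\cup K'M .$$
Both sets are symmetric, $1\in S\subset S'\subset S^2$, and $|S'|\le2|S|$.

We modify the non-holding steps slightly. For $S$, choose a *type* among $K,P_0,P_1$ with probability proportional to its size, and then a uniform element of that type. For $S'$, include $K'M$ as a fourth type. This changes the law of a step by $O(|M|/|K|+1/|M|)=O(2^{-R})$, which is negligible over $O(R^3)$ steps. Call a step of type $P_0$ or $P_1$ a *$P$-step*.

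**Upper bound for $S$.** Run $CR^2$ steps, with $C$ a large constant. Each of the types $P_0,P_1$ has probability of order $R^{-2}$ per step. So with probability at least $0.9$ both occur and, ignoring holds, every $P$-step is immediately preceded and followed by a $K$-step.

Condition on such a sequence of types. Some two successive $P$-steps have different types. Hence the product contains a factor, independent of the remaining factors, with the law of
$$k_1\beta_ek_2\beta_{1-e}k_3,$$
where $k_1,k_2,k_3$ are independent and uniform in $K$.

We have $Yk_2\cap Y=\emptyset$ with probability $1-O(4^R/n)$. In that case $X\beta_ek_2\beta_{1-e}=Y\cup Yk_2$, which is disjoint from $X$. By (F4) the factor is within $o(1)$ of uniform, and hence so is the whole product. Thus $S$ generates $\mathfrak S_n$ and $t_{\rm mix}(\mathfrak S_n,S)\le CR^2$.

**Lower bound for $S'$.** Run $\lfloor R^3/8\rfloor$ steps. A lazy step is a $P$-step with probability at most $2/R^2$, and has type $K'M$ with probability at least $c$. So with probability $1-o(1)$ there are at most $R/2$ $P$-steps, and a $K'M$-step occurs before the first of them and between any two. Condition on such a sequence of types, and let $P_{e_i}$ be the type of the $i$-th $P$-step.

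Let $\mu_i\in M$ be the ordered product of the $M$-components of all $K'M$-steps before the $i$-th $P$-step. The $\mu_i$ are independent and uniform in $M$. So the linear forms $x\mapsto(x\mu_i)_1$ are independent and uniform among the nonzero forms. There are at most $R/2$ of them, so they are linearly independent with probability $1-O(2^{-R/2})$.

In that case some $x\in X$ satisfies $(x\mu_i)_1=e_i$ for every $i$. By induction, its image just before the $i$-th $P$-step is $x\mu_i\in X_{e_i}$, which that step fixes. So the image of $x$ never leaves $X$, and the product lies outside $\mathcal D$. The walk is therefore at distance $1-o(1)$ from uniform, and $t_{\rm mix}(\mathfrak S_n,S')\ge\lfloor R^3/8\rfloor$.

The ratio of the two mixing times is at least $cR$. ∎
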